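\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Universality and undecidability for incidence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every implication between polynomial equations is encoded, nilpotents included, by an incidence statement on a simple matroid. It follows that recognizing the absolute incidence theorems of K\"uhne and Larson is EXPSPACE-hard, so any efficiently checkable method which proves exactly these theorems, by tilings or otherwise, needs proofs of exponential length. For finite-dimensional division algebras, we show that there is no complete method at all: the incidence theorems which hold over them are not recursively enumerable, and it is undecidable whether a matroid is representable over one of them. We also answer questions of K\"uhne and Larson by proving that their theorem on $13$ points holds over every skew field, and that the associated matroid is not multilinear.
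\end{abstract}

\maketitle

\section{Introduction}

Since the work of von Staudt and Hilbert, incidence theorems have been studied through the algebra of coordinates. In this paper, we ask how difficult it is to recognize and to prove them, and how this depends on where the coordinates live. We use the framework of K\"uhne and Larson \cite{KL}.

\begin{definition}\label{def:statement}
An \emph{incidence statement} on $n$ points consists of some pairs and triples in $\{1,\dotsc,n\}$ called \emph{nondegeneracy conditions}, some triples called \emph{collinearity conditions}, and a triple called the \emph{conclusion}. Points $p_1,\dotsc,p_n$ in the projective plane over a skew field $D$ \emph{satisfy the hypotheses} if the nondegenerate pairs are distinct, the nondegenerate triples are not collinear, and the collinearity conditions are met. The statement \emph{holds over $D$} if this forces the three points of the conclusion to be collinear. It is an \emph{incidence theorem} if it holds over every field.
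\end{definition}

Points are column vectors up to right multiplication by scalars. To allow coordinates in a commutative ring, we write $[i,j,k]$ for the minor with columns $i,j,k$ of a $3\times n$ matrix.

\begin{definition}\label{def:absolute}
The \emph{hypothesis scheme} $Z\subseteq\mathbb{A}^{3n}_{\mathbb{Z}}$ of an incidence statement is cut out by the minors of the collinearity conditions, inside the open set where every column, nondegenerate pair, and nondegenerate triple has full rank. The statement \emph{holds over} a commutative ring $A$ if the minor of the conclusion vanishes at every $A$-point of $Z$. It is an \emph{absolute incidence theorem} if it holds over every commutative ring.
\end{definition}

Let $N$ be a simple matroid of rank $3$, and let $B$ be a basis of $N$. We write $T(N,B)$ for the statement whose collinearity conditions are the dependent triples of $N$, whose nondegeneracy conditions are all pairs and all bases other than $B$, and whose conclusion is $B$. Such a statement prescribes the behavior of every triple except $B$, and it fails over $D$ exactly when $N$ is representable over $D$. For example, Pappus's theorem arises from the non-Pappus matroid.

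Fomin and Pylyavskyy \cite{FP} proposed their ``master theorem'' on tiled surfaces as a common source of incidence theorems; see also \cite{PS}. K\"uhne and Larson showed that its instances are absolute, and they found one incidence theorem, on $13$ points, which is not. They observed that the proofs of Mn\"ev--Sturmfels universality do not directly yield further examples \cite[Remark 1.9]{KL}. Our first result is a universality theorem which controls the conclusion as well as the hypotheses. For a skew field $D$, we write $D(\mathbf{t})$ for the skew field of rational functions in finitely many central variables.

\begin{theorem}\label{thm:universal}
Let $f_0,f_1,\dotsc,f_m\in\mathbb{Z}\langle x_1,\dotsc,x_k\rangle$ be noncommutative polynomials, given as signed sums of words. One can construct in polynomial time a simple rank $3$ matroid $N$ and a basis $B$ with the following properties.
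\begin{enumerate}
\item Let $Z$ be the hypothesis scheme of $T(N,B)$, and let $X=\operatorname{Spec}\mathbb{Z}[x_1,\dotsc,x_k]/(f_1,\dotsc,f_m)$. There is a smooth surjective morphism $\pi\colon Z\to X$ such that the minor of $B$ is a unit times $\pi^*f_0$.
\item If $N$ is representable over a skew field $D$, then $f_1=\dotsb=f_m=0$, $f_0\ne0$ has a solution in $D$. If this system has a solution in $D$, then $N$ is representable over some $D(\mathbf{t})$.
\end{enumerate}
\end{theorem}

In particular, $T(N,B)$ is an incidence theorem if and only if $f_0$ is nilpotent on $X$, and it is absolute if and only if $f_0$ is zero on $X$.

\begin{example}\label{ex:rings}
The implication $x^d=0\Rightarrow x=0$ gives an incidence theorem whose conclusion is nilpotent of order exactly $d$. The implication $x^2=y^2=0\Rightarrow xy=0$ gives a non-absolute incidence theorem which holds over $\mathbf{k}[\varepsilon]/(\varepsilon^d)$ for every field $\mathbf{k}$ and every $d$, since in these rings one of $x,y$ divides the other. Unlike the example in \cite{KL}, it is not violated by a one-parameter infinitesimal motion of any order. The implication $x^2=4x=0\Rightarrow 2x=0$ gives a non-absolute incidence theorem which holds over every commutative ring containing a field.
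\end{example}

Whether an incidence statement holds over $\mathbb{R}$, or over $\mathbb{C}$, can be decided in polynomial space \cite{Can}. Combining Theorem~\ref{thm:universal} with a theorem of Mayr and Meyer \cite{MM}, we show that absoluteness is strictly harder.

\begin{theorem}\label{thm:expspace}
It is EXPSPACE-hard to decide whether an incidence theorem is absolute. This remains true for incidence theorems $T(N,B)$ whose hypotheses can be satisfied over $\mathbb{C}$ and for which the square of the minor of $B$ vanishes on $Z$. Deciding whether an incidence statement holds over every commutative $\mathbb{Q}$-algebra is EXPSPACE-complete.
\end{theorem}

A \emph{proof system} for a set $\mathcal{T}$ of statements is an algorithm which accepts or rejects pairs $(T,\sigma)$, where $\sigma$ is a string, such that $T\in\mathcal{T}$ if and only if some pair $(T,\sigma)$ is accepted. We then call $\sigma$ a proof of $T$.

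\begin{corollary}\label{cor:long}
For every proof system for the absolute incidence theorems which runs in polynomial space, there is $c>0$ such that, for infinitely many $n$, some absolute incidence theorem on $n$ points has no proof of length at most $2^{n^c}$.
\end{corollary}

K\"uhne and Larson ask whether every absolute incidence theorem is an instance of the master theorem. Corollary~\ref{cor:long} rules out an efficient version of this, whatever checkable rules for combining tilings and auxiliary constructions are allowed, provided that they prove only absolute incidence theorems.

We now turn to noncommutative coordinates. K\"uhne, Pendavingh, and Yashfe showed that representability of a matroid over some skew field is undecidable \cite{KPY}. Nevertheless, the incidence statements which hold over all skew fields have a proof system, by G\"odel's completeness theorem. By a \emph{division algebra} we mean a skew field which is finite-dimensional over its center, such as the quaternions. Our main result is that for division algebras there can be no master theorem of any kind.

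\begin{theorem}\label{thm:division}
The following hold, both for the class of all division algebras and for the division algebras of any fixed characteristic.
\begin{enumerate}
\item The set of absolute incidence theorems which hold over every division algebra is not recursively enumerable. Neither is the set of all incidence statements which hold over every division algebra. So these sets have no proof system.
\item It is undecidable whether a simple rank $3$ matroid is representable over some division algebra.
\item For the matroids which are, the least dimension of such an algebra over its center is not bounded by any computable function of the number of points.
\end{enumerate}
\end{theorem}

The closest earlier results concern matrix rings. Herrmann, Tsukamoto, and Ziegler proved that solvability of equations in matrices of unspecified size is undecidable \cite{HTZ}, and K\"uhne and Yashfe proved that multilinear representability is undecidable \cite{KY}. See \cite{BY} for algebraic matroids. As in \cite{KY}, we start from Slobodskoi's theorem on finite quotients of groups \cite{Slo}. The obstacle is that every finite group is a group of matrices, while very few finite groups lie in a division algebra. We instead make the finite group act on a subfield by conjugation. To express this with finitely many equations we use the fiber product of Mihailova \cite{Mih}, and to realize it we use a variant of the generic crossed products of Rosset and Snider \cite{Ros,Sni}.

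Finally, we return to the example of \cite[Theorem 1.6]{KL}. It says that if $p_1,\dotsc,p_{13}$ are distinct points in the plane over a field, and each of the sets
\begin{equation}\label{eq:thirteen}\begin{split}
&\{1,2,3,13\},\{1,4,5\},\{1,6,9\},\{1,7,10\},\{1,8,12\},\{2,4,6\},\{2,5,8\},\{2,10,11\},\{3,4,7\},\\
&\{3,5,6\},\{3,8,10\},\{4,9,10\},\{5,7,11\},\{6,7,13\},\{6,8,11\},\{6,10,12\},\{7,9,12\}
\end{split}\end{equation}
is collinear, then so is $\{11,12,13\}$. Let $N_{13}$ be the simple rank $3$ matroid whose nontrivial lines are the sets \eqref{eq:thirteen}. K\"uhne and Larson ask whether their theorem holds over skew fields, and whether $N_{13}$ is skew-linear, multilinear, or algebraic.

\begin{theorem}\label{thm:thirteen}
The $13$-point theorem holds over every skew field. The matroid $N_{13}$ is neither representable over a skew field nor multilinear over a field.
\end{theorem}

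We prove Theorem~\ref{thm:universal} in Section~\ref{sec:universal}, Theorem~\ref{thm:expspace} and Corollary~\ref{cor:long} in Section~\ref{sec:hard}, Theorem~\ref{thm:division} in Section~\ref{sec:division}, and Theorem~\ref{thm:thirteen} in Section~\ref{sec:thirteen}.

\begin{remark}
Without the assertion about $f_0$, Theorem~\ref{thm:universal}(1) is a form of Mn\"ev--Sturmfels universality for schemes; see \cite{Mne,Laf,LV,Car}. From these works we borrow the use of von Staudt's quadrangles, and of extra free parameters to avoid coincidences. Roy \cite{Roy} recently proved universality for sparse configurations and constructed matroid realization spaces with nilradical of unbounded index. Von Staudt constructions over skew fields are developed in \cite{KPY}, and Izosimov \cite{Izo} studies which instances of the master theorem hold over skew fields.
\end{remark}

\begin{remark}
We do not determine whether $N_{13}$ is algebraic, or whether absoluteness over all commutative rings can be decided in exponential space. Corollary~\ref{cor:long} concerns only the length of proofs, so it does not decide whether every absolute incidence theorem comes from tilings of unrestricted size.
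\end{remark}

\section{A universality theorem for incidence theorems}\label{sec:universal}

In this section, we prove Theorem~\ref{thm:universal}. We first rewrite the equations as relations $a+b=c$ and $ab=c$ among quantities which, above every solution, can be made pairwise distinct.

Introduce a new variable for each initial segment of length at least $2$ of each word occurring in the $f_i$. Call the old and new variables \emph{left variables}, and for each left variable $z$ introduce a \emph{right variable} $z'$ and the equation $z-z'=0$. Each new left variable is defined by an equation of the form $z_3-z_1z_2'=0$, and the $f_i$ become linear. This does not change the set of solutions in any ring, nor the value of $f_0$. We may therefore assume that each $f_i$ is a signed sum of terms, each of which is $1$, a variable, or a left variable times a right variable.

For each variable $z$, take two \emph{parameters} $s_{z,1},s_{z,2}$ and set $s_{z,3}=z-s_{z,1}-s_{z,2}$. We call these the three \emph{shares} of $z$. A \emph{monomial} is $1$, a share, or a share of a left variable times a share of a right variable. Replacing each variable by the sum of its shares and expanding, we write
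$$f_i=\pm y_1\pm\dotsb\pm y_L,$$
where the $y_h$ are monomials. For each $i\in\{0,\dotsc,m\}$, take new parameters $r,e_0,\dotsc,e_L$ and form the sequence of $3L+2$ \emph{steps}
$$+e_0,\ \pm y_1,\ +e_1,\ \pm y_2,\ \dotsc,\ \pm y_L,\ +e_L,\ -e_0,\ -e_1,\ \dotsc,\ -e_L.$$
For $0\le j\le 3L+1$, let $q_j$ be $r$ plus the sum of the first $j$ steps. We call $q_0,\dotsc,q_{3L+1}$ the \emph{$i$th chain}. Note that
\begin{equation}\label{eq:defect}
q_{3L+1}-e_L-q_0=f_i.
\end{equation}

The \emph{marks} are the following formal symbols: $0$, the monomials, and the $e_h$ and $q_j$ of every chain. We impose two kinds of \emph{relations} on them. If $c$ is the product of a left share $a$ and a right share $b$, we impose $ab=c$. If the $j$th step of a chain is $+a$, we impose $a+q_{j-1}=q_j$, and if it is $-a$, we impose $a+q_j=q_{j-1}$. Here $q_{3L+2}$ means $q_0$. The last relation $e_L+q_0=q_{3L+1}$ of the $0$th chain is the \emph{final relation}.

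\begin{lemma}\label{lem:marks}
Let $A$ be a ring, and let $D$ be a skew field.
\begin{enumerate}
\item The assignments of values in $A$ to the marks which send $0$ to $0$ and $1$ to $1$, and which satisfy every relation except possibly the final one, correspond bijectively to pairs consisting of a solution of $f_1=\dotsb=f_m=0$ in $A$ and arbitrary values of the parameters.
\item Give the variables values in $D$, and let the parameters be independent central variables. Then the marks have pairwise distinct values. Moreover, for the $0$th chain, $q_0+f_0$ differs from the value of every mark other than $q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we recover each variable as the sum of its shares, and each $r$ as the corresponding $q_0$. The relations other than the last one of each chain then determine all marks by the formulas above. By \eqref{eq:defect}, the last relation of the $i$th chain says that $f_i=0$.

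For (2), view the values as polynomials in the parameters. The leading forms of the shares are the linear forms $s_{z,1}$, $s_{z,2}$, and $-s_{z,1}-s_{z,2}$, no two of which are proportional. By unique factorization over the prime field, the monomials have distinct nonzero leading forms. The $e_h$ are further independent variables. The marks of a chain involve its parameter $r$, and no other mark does. Two marks of one chain involve different sets of the $e_h$, unless they come just before and just after a step $\pm y_h$, in which case they differ by $\pm y_h\neq0$. Lastly, $q_0+f_0$ involves $r$ and none of the $e_h$, and the only mark with this property is $q_0$.
\end{proof}

We now define $N$. Its elements are the marks, two elements $\infty$ and $o$, and a separate \emph{quadrangle} of four elements $P,Q,R,S$ for each relation. The six sides of each quadrangle are labeled as follows.
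$$\begin{array}{c|cccccc}
 & PQ & RS & QR & PR & PS & QS\\ \hline
a+b=c & \infty & \infty & 0 & a & c & b\\
ab=c & 0 & \infty & b & 1 & a & c
\end{array}$$
Let $B$ be the triple $\{Q,S,q_0\}$ formed by the last side of the quadrangle of the final relation and its label. The nontrivial lines of $N$ are the set $\ell$ consisting of $\infty$ and the marks, together with all triples other than $B$ which consist of a side and its label. Sides with a common vertex have different labels, so two of these lines share at most one element. They therefore define a simple rank $3$ matroid, in which $B$ is a basis. The construction takes polynomial time.

Call a matrix with columns indexed by $N$ \emph{normalized} if its columns have the form
$$\infty=(0,1,0),\qquad o=(0,0,1),\qquad a=(1,a,0)\text{ for each mark }a,\qquad (\xi,\upsilon,1)\text{ otherwise},$$
where the marks $0$ and $1$ have values $0$ and $1$. We regard $(\xi,\upsilon,1)$ as the affine point $(\xi,\upsilon)$. Over a skew field, the points $(\xi,\upsilon)$ and $(\xi',\upsilon')$ are collinear with the mark $a$ if and only if $(\upsilon'-\upsilon)-a(\xi'-\xi)=0$, and with $\infty$ if and only if $\xi'-\xi=0$. Over a commutative ring, these expressions are the corresponding minors, up to sign.

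\begin{lemma}\label{lem:quadrangle}
Consider a normalized matrix over a commutative ring or a skew field. The first five sides of a quadrangle are collinear with their labels if and only if, for a unique $\lambda$ and up to a unique translation, we have
$$\begin{array}{lllll}
P=(0,0), & Q=(0,a\lambda), & R=(\lambda,a\lambda), & S=(\lambda,c\lambda) & \text{for a relation }a+b=c,\\
P=(b\lambda,0), & Q=(\lambda,0), & R=(0,-b\lambda), & S=(0,-ab\lambda) & \text{for a relation }ab=c.
\end{array}$$
The expression for the collinearity of the sixth side with its label is then $\pm(c-a-b)\lambda$ or $\pm(c-ab)\lambda$, respectively.
\end{lemma}

\begin{proof}
In the first case, translate $P$ to the origin and let $\lambda$ be the first coordinate of $R$. The side $PR$ determines $R$, the sides $PQ$ and $QR$ determine $Q$, and the sides $RS$ and $PS$ determine $S$. In the second case, translate so that $P,Q$ have second coordinate $0$ and $R,S$ have first coordinate $0$, and write $Q=(\lambda,0)$. The sides $QR$, $PR$, and $PS$ determine $R$, $P$, and $S$ in turn. The converse and the last claim follow by substitution.
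\end{proof}

\begin{lemma}\label{lem:generic}
Take a solution of $f_1=\dotsb=f_m=0$ in a skew field $D$. Form the normalized matrix given by Lemmas~\ref{lem:marks} and \ref{lem:quadrangle}, where the parameters, the $\lambda$'s, and the coordinates of the translations are independent central variables $\mathbf{t}$. This matrix satisfies the hypotheses of $T(N,B)$ over $D(\mathbf{t})$, and $B$ is collinear if and only if $f_0=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:marks}(2), the points of $\ell$ are distinct, and so are the four points of each quadrangle. Each side meets the line at infinity in its label, except that the side $QS$ of the final quadrangle has slope $q_0+f_0$. This gives the collinearity conditions and the claim about $B$. By Lemma~\ref{lem:marks}(2) again, no side passes through an element of $\ell$ other than its label, and two sides with a common vertex have different directions. So the nondegeneracy conditions hold for triples contained in the union of $\ell$ and one quadrangle. They also hold for triples with exactly two elements in $\ell$.

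Divide the affine points into blocks, namely $\{o\}$ and the quadrangles. Points in different blocks are distinct, as the quadrangles are translated independently. Every remaining triple meets at least two blocks, so some block contains exactly one of its points. Translating the whole triple if that block is $\{o\}$, we may assume that this point is moved by a pair of variables which do not occur in the other two points. It is then not on the line through those two points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Consider a matrix over a commutative ring or a skew field which satisfies the hypotheses of $T(N,B)$. Its columns $v_0,v_\infty,v_o$ form a basis, and $v_1=v_0\alpha+v_\infty\beta$ for units $\alpha,\beta$. Multiply on the left by the inverse of the matrix with columns $v_0\alpha,v_\infty\beta,v_o$. Each mark $a$ now has third coordinate $0$, and its first coordinate is a unit because $\{a,\infty,o\}$ is nondegenerate. Each element $P\notin\ell$ has a unit as third coordinate, because $\{0,\infty,P\}$ is nondegenerate. So there is a unique way to rescale the columns other than $v_1$ and $v_o$ which makes the matrix normalized. In particular,
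$$Z\cong\operatorname{GL}_3\times\mathbb{G}_m^{n-2}\times Z',$$
where $Z'$ is the scheme of normalized matrices in $Z$.

In each quadrangle, $\lambda$ is a unit because $\{Q,R,\infty\}$ is nondegenerate. By Lemma~\ref{lem:quadrangle}, the collinearity conditions say precisely that the quadrangles have the displayed form and that all relations but the final one hold. By Lemma~\ref{lem:marks}(1), we obtain a solution of $f_1=\dotsb=f_m=0$, and by \eqref{eq:defect} the expression for the collinearity of $B$ is $\pm f_0\lambda$. Together with Lemma~\ref{lem:generic}, this proves (2).

Over commutative rings, the same description identifies $Z'$ with the open subscheme of $X\times\operatorname{Spec}\mathbb{Z}[\mathbf{t}]$ where the nondegeneracy conditions hold. So the projection $\pi\colon Z\to X$ is smooth, and the minor of $B$ is a unit times $\pi^*f_0$. Applying Lemma~\ref{lem:generic} to the residue fields of $X$ shows that $\pi$ is surjective.
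\end{proof}

A smooth surjective morphism is faithfully flat. Hence a power of $f_0$ vanishes on $X$ if and only if the same power of the minor of $B$ vanishes on $Z$, and the same is true after base change to $\mathbb{Q}$. Also, $T(N,B)$ holds over any commutative ring $A$ such that $f_0$ vanishes on $X(A)$. This justifies Example~\ref{ex:rings}.

\section{Absolute incidence theorems need long proofs}\label{sec:hard}

The \emph{word problem for commutative monoids} asks, for words $\alpha_0,\beta_0,\dotsc,\alpha_m,\beta_m$ in $x_1,\dotsc,x_k$, whether $\alpha_0=\beta_0$ in the commutative monoid $\Lambda$ defined by the relations $\alpha_i=\beta_i$ for $1\le i\le m$. Mayr and Meyer proved that it is EXPSPACE-complete under polynomial-time reductions \cite{MM}. Mayr proved that ideal membership in polynomial rings over $\mathbb{Q}$ can be decided in exponential space \cite{May}.

\begin{proof}[Proof of Theorem~\ref{thm:expspace}]
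Given an instance of the word problem, apply Theorem~\ref{thm:universal} to the equations $\alpha_i-\beta_i=0$ for $1\le i\le m$ and $\varepsilon^2=0$, with $f_0=\varepsilon(\alpha_0-\beta_0)$. Here $\varepsilon$ is a new variable. The coordinate ring of $X$ is $\mathbb{Z}[\Lambda][\varepsilon]/(\varepsilon^2)$, in which $f_0^2=0$. So the square of the minor of $B$ vanishes on $Z$, and $T(N,B)$ is an incidence theorem. Setting $x_i=1$ and $\varepsilon=0$ gives a complex point of $X$, so $Z$ has a complex point.

The elements of $\Lambda$ form a basis of $\mathbb{Z}[\Lambda]$. Hence $\alpha_0=\beta_0$ in $\Lambda$ if and only if $f_0$ vanishes on $X$, and if and only if it vanishes on $X_{\mathbb{Q}}$. These conditions say, respectively, that $T(N,B)$ is absolute and that it holds over every commutative $\mathbb{Q}$-algebra. This proves both hardness claims.

For the upper bound, each open condition in Definition~\ref{def:absolute} says that certain minors $h_j$ generate the unit ideal. Replace it by an equation $\sum_j c_jh_j=1$ in new variables $c_j$. An incidence statement holds over every commutative $\mathbb{Q}$-algebra if and only if the minor of its conclusion lies in the ideal over $\mathbb{Q}$ given by these equations and the collinearity conditions.
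\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
By the space hierarchy theorem, there is a language in EXPSPACE which cannot be decided in space $O(2^s)$ on inputs of length $s$. By Theorem~\ref{thm:expspace}, there is a constant $a$ such that, for large $s$, an input of length $s$ can be converted in polynomial time to an incidence theorem on at most $s^a$ points which is absolute exactly when the input is in the language. Set $c=1/(2a)$. If all but finitely many absolute incidence theorems had proofs of length at most $2^{n^c}$, then by trying every string of that length we could decide the language in space $2^{O(\sqrt{s})}$, a contradiction.
\end{proof}

\section{Incidence theorems over division algebras}\label{sec:division}

We say that an element of a group \emph{survives} if it has nontrivial image in some finite quotient. We use the following three results.
\begin{itemize}
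\item (Slobodskoi \cite{Slo}; see also \cite[Section 2]{BW}.) There is a finitely presented group $G$ for which no algorithm decides whether a given word in the generators survives.
\item (Malcev \cite{Mal}.) In a finitely generated group of invertible matrices over a field, every nontrivial element survives.
\item (Moody \cite{Moo}.) Let $S$ be a crossed product of a Noetherian ring with a polycyclic-by-finite group. The Grothendieck group $G_0(S)$ of finitely generated $S$-modules is generated by the modules induced from the crossed products with finite subgroups. In particular, if the ring is a field and the group is torsion-free, then $G_0(S)$ is generated by $[S]$.
\end{itemize}

Fix such a group $G$. Write it as the quotient of the free group $F$ on $g_1,\dotsc,g_d$ by relators $r_1,\dotsc,r_e$. Consider the following equations in noncommuting unknowns $a$ and $x_i,\bar{x}_i,y_i,\bar{y}_i$ for $1\le i\le d$:
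\begin{equation}\label{eq:group}\begin{gathered}
x_i\bar{x}_i=\bar{x}_ix_i=y_i\bar{y}_i=\bar{y}_iy_i=1,\qquad x_iy_j=y_jx_i,\\
x_iy_i\,a=a\,x_iy_i,\qquad r_h(x)\,a=a\,r_h(x).
\end{gathered}\end{equation}
Here $i,j,h$ take all possible values, and a word is evaluated at $x$ by sending $g_i$ to $x_i$ and $g_i^{-1}$ to $\bar{x}_i$. For a word $w$, set $f_w=w(x)\,a-a\,w(x)$.

\begin{proposition}\label{prop:survive}
Let $\mathbf{k}$ be a field, and let $w\in F$. The following are equivalent.
\begin{enumerate}
\item The image of $w$ in $G$ survives.
\item The equations \eqref{eq:group} have a solution with $f_w\ne0$ in a division algebra whose center contains $\mathbf{k}$.
\item The equations \eqref{eq:group} have a solution with $f_w\ne0$ in a finite-dimensional algebra over some field.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (2) implies (3). Assume (3). The group $F\times F$ acts linearly on the algebra, with $(u,v)$ acting as conjugation by $u(x)v(y)$. The element $a$ is fixed by each $(g_i,g_i)$, and so by $(u,u)$ for every $u\in F$. Therefore
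$$(u,1)\cdot a=(1,u^{-1})\cdot a.$$
As $(r_h,1)$ fixes $a$ and commutes with $(1,u^{-1})$, it fixes $(u,1)\cdot a$. So the action of $F\times 1$ on the span of the orbit of $a$ factors through $G$. This is a finite-dimensional representation on which $w$ acts nontrivially, since $f_w\neq0$. Malcev's theorem gives (1).

Now assume (1). Let $H$ be a finite quotient of $G$ in which $w$ is nontrivial, let $R$ be the kernel of $F\to H$, and set $\Gamma=F/[R,R]$. The subgroup $R/[R,R]$ is free abelian of finite rank and has finite index. It is well known that $\Gamma$ is torsion-free, and we recall the reason. Suppose that $g\in F$ has a nontrivial power in $[R,R]$, and let $F'$ be generated by $g$ and $R$. The group $F'$ is free, so its abelianization is torsion-free, and thus $g\in[F',F']$. As $F'/R$ is cyclic, we get $g\in R$. As $R/[R,R]$ is torsion-free, we get $g\in[R,R]$.

Let $L=\mathbf{k}(a_h : h\in H)$ be a rational function field. Let $\Gamma\times\Gamma$ act on $L$ through $H\times H$, by $(h_1,h_2)\cdot a_h=a_{h_1hh_2^{-1}}$, and form the skew group ring
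$$S=L\rtimes(\Gamma\times\Gamma).$$
In $S$, set $x_i=(g_i,1)$, $y_i=(1,g_i)$, and $a=a_1$, and let $\bar{x}_i,\bar{y}_i$ be the inverses of $x_i,y_i$. These satisfy \eqref{eq:group}, because the diagonal fixes $a_1$ and the relators act trivially on $L$. Conjugation by $w(x)$ takes $a_1$ to a different variable, so $f_w\ne0$.

It remains to embed $S$ in a division algebra. The normal subgroup $A=(R/[R,R])^2$ of $\Gamma\times\Gamma$ acts trivially on $L$. So $L[A]$ is a commutative Laurent polynomial ring, over which $S$ is free of rank $|H|^2$. Conjugation gives an action of the finite group $H\times H$ on $L[A]$. Its ring of invariants $C$ is central in $S$ and contains $\mathbf{k}$. Let $K$ be the fraction field of $C$, and set $D=S\otimes_CK$. Then $S$ embeds in $D$. Moreover, $L[A]\otimes_CK$ is the fraction field of $L[A]$, which is a finite Galois extension of $K$. So $D$ is a finite-dimensional $K$-algebra.

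To see that $D$ is a skew field, we use Moody's theorem as in \cite{KLM}. Localization is exact, so sending a finitely generated $S$-module $M$ to the length of the $D$-module $M\otimes_CK$ defines a homomorphism $G_0(S)\to\mathbb{Z}$. A simple $D$-module is the localization of any of its nonzero cyclic $S$-submodules, so this homomorphism takes the value $1$. As $\Gamma\times\Gamma$ is torsion-free and polycyclic-by-finite, $G_0(S)$ is generated by $[S]$. Hence $D$ has length $1$ as a module over itself, which means that it is a skew field. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:division}]
For each word $w$, apply Theorem~\ref{thm:universal} to the equations \eqref{eq:group} with $f_0=f_w$, obtaining $(N_w,B_w)$. The image of $f_w$ in the commutative polynomial ring is zero, so $T(N_w,B_w)$ is an absolute incidence theorem. If $D$ is a division algebra with center $K$, then $D(\mathbf{t})=D\otimes_KK(\mathbf{t})$ is a division algebra of the same characteristic. By Theorem~\ref{thm:universal}(2) and Proposition~\ref{prop:survive}, if $w$ survives, then $N_w$ is representable over division algebras of every characteristic, and otherwise it is representable over no division algebra. Slobodskoi's theorem now gives (2).

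The words which survive are recursively enumerable, as one can list the homomorphisms from $G$ to symmetric groups. So the words which do not survive are not recursively enumerable. These are exactly the words for which $T(N_w,B_w)$ holds over every division algebra in the class, and (1) follows.

Suppose that there were a computable bound in (3), and let $b$ be its value for $N_w$. If $w$ survives, then the regular representation of a division algebra gives a solution of \eqref{eq:group} with $f_w\ne0$ in matrices of size at most $b$ over a field. The converse holds by Proposition~\ref{prop:survive}. The existence of such a solution is decidable, because the theory of algebraically closed fields is decidable. This contradicts Slobodskoi's theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:thirteen}}\label{sec:thirteen}

We will reduce both parts of the theorem to a statement about a pair of linear operators. Define
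$$m(T)=T+2-T^{-1},\qquad \rho(T)=T^2+(T^2-1)(T-1)m(T).$$

\begin{lemma}\label{lem:eigen}
Let $y$ and $u$ be operators on a vector space $V$, of any dimension, over an algebraically closed field $\mathbf{k}$. Suppose that $y$ and $y^2-1$ are invertible, and that
\begin{equation}\label{eq:first}
u^2=u\,m(y)-y,
\end{equation}
\begin{equation}\label{eq:second}
y^2u(y^2+y-1)-u(y-1)=\rho(y).
\end{equation}
If $y$ has an eigenvector, then $y$ and $u$ have a common eigenvector.
\end{lemma}

\begin{proof}
Suppose that there is no common eigenvector. Set $g(T)=(T-1)/(T^2+T-1)$ and $\varphi(T)=\rho(T)/(T^2+T-1)$. Let $v\neq0$ satisfy $yv=\mu v$, and set $v'=uv$. Applying \eqref{eq:second} to $v$ gives
$$(\mu^2+\mu-1)y^2v'-(\mu-1)v'=\rho(\mu)v.$$
As $\mu\ne1$ and $v'$ is not a multiple of $v$, we have $\mu^2+\mu-1\ne0$, and so
\begin{equation}\label{eq:square}
y^2v'=g(\mu)v'+\varphi(\mu)v.
\end{equation}
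Thus the span $W$ of $v,v',yv'$ is stable under $y$, and hence under $y^{-1}$ and $(y^2-1)^{-1}$. By \eqref{eq:first}, we have $uv'=m(\mu)v'-\mu v\in W$. Applying \eqref{eq:second} to $v'$ and using \eqref{eq:square}, we find that $(y^2-1)uyv'\in W$. So $W$ is stable under $u$. Replacing $V$ by a minimal nonzero stable subspace of $W$, we may assume that $V$ is irreducible of dimension $2$ or $3$. In particular, $y$ is not a scalar and $u\notin\mathbf{k}[y]$.

Suppose that $\dim V=2$. Then $u^2=\tau u-\delta$ for scalars $\tau,\delta$, so \eqref{eq:first} gives $u(m(y)-\tau)=y-\delta$. As $u\notin\mathbf{k}[y]$, the operator $m(y)-\tau$ kills a nonzero vector, which $y-\delta$ kills as well. Both operators lie in the $2$-dimensional algebra $\mathbf{k}[y]$ and are nonzero, so they are proportional. Then the image of $y-\delta$ is a line which is stable under $u$ and $y$, a contradiction.

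Suppose that $\dim V=3$. For each eigenvalue $\mu$ of $y$, the vectors $v,v',yv'$ constructed above form a basis, so by \eqref{eq:square} the characteristic polynomial of $y$ is $(T-\mu)(T^2-g(\mu))$. Hence $\mu$ is the trace of $y$, and so it is the only eigenvalue. Then $T^2-g(\mu)=(T-\mu)^2$, so $\mathbf{k}$ has characteristic $2$ and $g(\mu)=\mu^2$. Let $\eta=y-\mu$, which is nilpotent and nonzero. As $g'(\mu)=\mu^2/(\mu^2+\mu-1)^2\ne0$, we have $g(y)-g(\mu)=\eta\psi$ for a unit $\psi$ of $\mathbf{k}[y]$. Multiplying \eqref{eq:second} on the right by $(y^2+y-1)^{-1}$ gives
$$u\eta\psi=\eta^2u-\varphi(y).$$
Applying this to $\eta V$ shows that $u(\eta^2V)\subseteq\eta V$. By \eqref{eq:square}, we have $\eta^2v'=\varphi(\mu)v$, so $\varphi(\mu)v'\in\eta V$. But $\eta V$ lies in the span of $v$ and $\eta v'$, which does not contain $v'$. So $\varphi(\mu)=0$. The right-hand side of the last display then maps $V$ into $\eta V$, so $\eta V$ is stable under $u$, a contradiction.
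\end{proof}

Recall that a \emph{multilinear representation} of a rank $3$ matroid assigns to each element a subspace of $\mathbf{k}^{3c}$, for some $c\geq1$, such that each set of rank $j$ spans a subspace of dimension $jc$. We record it as a matrix with three rows whose entries are $c\times c$ matrices.

\begin{proof}[Proof of Theorem~\ref{thm:thirteen}]
First let $p_1,\dotsc,p_{13}$ be distinct points over a skew field $D$ such that the sets \eqref{eq:thirteen} are collinear. We choose coordinates as in the second proof of \cite[Theorem 1.6]{KL}, keeping track of the order of factors.

We may assume that the points are not all on one line. A line through $p_1,p_3,p_6$ would contain $p_2,p_5,p_9,p_{13}$, then $p_4,p_7,p_8$, and then $p_{10},p_{11},p_{12}$. So $p_1,p_3,p_6$ form a triangle. A side of this triangle containing $p_4$ would contain $p_2$, and then the third vertex, so $p_4$ is on no side. The line through $p_3,p_5,p_6$ therefore misses $p_1,p_2,p_4$, hence $p_7,p_8,p_9,p_{13}$, hence $p_{10},p_{11}$, and hence $p_{12}$. Take $p_1,p_3,p_6,p_4$ as the standard frame. The sets \eqref{eq:thirteen} other than $\{1,8,12\}$, $\{2,10,11\}$, $\{4,9,10\}$, and $\{7,9,12\}$ show that the points are the columns of
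\begin{equation}\label{eq:matrix}
\left(\begin{array}{ccccccccccccc}
1&1&0&1&0&0&1&1&1&1&1&1&1\\
0&1&1&1&1&0&x&y+1&0&xy&y+1&xy&x\\
0&0&0&1&1&1&1&y&z&y&y+2-x&w&0
\end{array}\right)
\end{equation}
for some $x,y,z,w\in D$. Set $s=xy-1$. The elements $x$, $y$, and $y-1$ are nonzero because $p_1\ne p_{13}$, $p_2\ne p_8$, and $p_7\ne p_{10}$. The collinearities $\{1,8,12\}$ and $\{2,10,11\}$ say that $(xy,w)$ is a right multiple of $(y+1,y)$ and that $(y,y+2-x)$ is a right multiple of $(s,y)$. So $y+1$ and $s$ are nonzero too, and the four remaining collinearities read
$$w=y(y+1)^{-1}xy,\qquad y+2-x=ys^{-1}y,\qquad y-z=(1-z)xy,\qquad w-z=(1-z)y.$$

Set $u=sy^{-1}=x-y^{-1}$. The second equation becomes $m(y)-u=u^{-1}y$, which is \eqref{eq:first}. The third gives $1-z=(y-1)s^{-1}$, so the fourth gives $w-1=(y-1)s^{-1}(y-1)$. The first gives $w-1=(y+1)^{-1}(ys-1)$. Therefore
$$ys-1=(y^2-1)s^{-1}(y-1).$$
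Substitute $s=uy$ and $s^{-1}=y^{-1}(m(y)-u)y^{-1}$, and multiply by $y$ on the left and on the right. The result is \eqref{eq:second}.

Let $K\subseteq D$ be the commutative subfield generated by $y$, and let $V=D\otimes_K\overline{K}$, with $D$ acting by left multiplication. Then $1\otimes1$ is an eigenvector of $y$. By Lemma~\ref{lem:eigen}, the element $yu-uy$ kills a nonzero vector. Nonzero elements of $D$ act invertibly, so $yu=uy$. All entries of \eqref{eq:matrix} thus lie in the commutative subfield generated by $y$ and $u$, and so $p_{11},p_{12},p_{13}$ are collinear by \cite[Theorem 1.6]{KL}. In particular, $N_{13}$ is not representable over a skew field.

Now suppose that $N_{13}$ has a multilinear representation over a field $\mathbf{k}$, which we may take to be algebraically closed. The same normalization gives \eqref{eq:matrix}, with $c\times c$ matrices as entries. The matrices $x$, $y$, $y-1$, $y+1$, and $s$ are invertible, because $\{1,6,7\}$, $\{1,3,8\}$, $\{3,4,8\}$, $\{1,6,8\}$, and $\{4,6,10\}$ are bases. So the computation above applies, and by Lemma~\ref{lem:eigen} there is a line $\mathbf{k}v\subseteq\mathbf{k}^c$ which is stable under $y$ and $u$. It is then stable under every entry of \eqref{eq:matrix}.

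Restrict the entries to this line. The block matrix of each basis preserves $(\mathbf{k}v)^3$, so its restriction is invertible. If $\{i,j,h\}$ is dependent, choose a basis $\{i,j,l\}$. The coefficient of column $l$ in the expansion of column $h$ in this basis is zero, and this persists after restriction. We obtain a representation of $N_{13}$ over $\mathbf{k}$, contradicting \cite[Theorem 1.6]{KL}.
\end{proof}

\end{document}
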